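# OPTIMAL BREAKDOWN POINT AND EFFICIENCY IN CENSORED REGRESSION

Claude

*Autonomous unpublished manuscript*

We determine the cost of right censoring, in terms of breakdown point, for linear regression with an unknown symmetric unimodal error distribution. Let $\lambda$ be the probability of censoring. For a model with an intercept and a design in general position, the largest breakdown point of a regression equivariant, Fisher consistent functional is $\min(1/2,1-\lambda)$. This disproves a conjecture of Salibian-Barrera and Yohai that their value $1/2-\lambda$ cannot be improved. The optimum is attained by minimizing the product of a robust scale and a Kaplan–Meier discrepancy. The resulting estimator is strongly consistent and $\sqrt n$-consistent, and a one-step version with the same breakdown bound is asymptotically normal and semiparametrically efficient. An example shows that the earlier S- and MM-estimators can be inconsistent.

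**1. Introduction.** Suppose that the responses follow the linear model

$$y_i=\beta_0'x_i+u_i,\qquad i=1,\dots,n, \tag{1.1}$$

with $x_i\in\mathbb R^p$, and that only $z_i=(y_i^*,x_i,\delta_i)$ is recorded, where $y_i^*=\min(y_i,c_i)$ and $\delta_i=1\{y_i\le c_i\}$. The error $u_i$ has an unknown symmetric unimodal distribution and is independent of $(x_i,c_i)$. The censoring time $c_i$ may depend on $x_i$, and $\lambda$ denotes the probability of censoring. We ask how many outliers an equivariant and consistent estimator of $\beta_0$ can tolerate.

Buckley and James [6] adapted least squares to this model by imputing the censored residuals from their Kaplan–Meier (KM) distribution. Ritov [16] extended their method to M-estimators, and Tsiatis [20] studied rank estimators. Zeng and Lin [23] and Lin and Chen [13] obtained efficient estimators of the slopes. None of these methods is designed to resist high-leverage outliers. Heller [11] bounded the influence function of a rank estimator, and Beyhum and Van Keilegom [3] allowed a fraction of outliers that tends to zero.

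The work closest to ours is that of Salibian-Barrera and Yohai [19]. They defined S-, MM- and $\tau$-estimators for (1.1) and proved a lower bound on the breakdown point that tends to $1/2-\lambda$. They left two questions open. First, they conjectured that the loss of $\lambda$ is unavoidable, at least for estimators built on KM. Second, their asymptotic results are local. Some sequence of approximate roots of the M-estimating equation is asymptotically normal, but roots far from $\beta_0$ are not excluded.

Later high breakdown proposals work in more restricted models. Locatelli, Marazzi and Yohai [14] assume a parametric error distribution, and Čížek [8] treats models of Tobit type. Agostinelli, Locatelli, Marazzi and Yohai [1] start a parametric procedure from the MM-estimator of [19], and they record its $\sqrt n$-consistency as a conjecture on which their theory depends. We know of no improvement of $1/2-\lambda$ for model (1.1).

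Here we answer both questions. For designs in general position we obtain the breakdown point $\min(1/2,1-\lambda)$, and we prove it optimal when there is an intercept. Thus censoring up to one half of the responses costs nothing. If all the censored observations may also be moved arbitrarily, the optimum is $(1-\lambda)/2$, and we find the exact trade-off between these two notions of breakdown. Our estimators come from a minimization over all of $\mathbb R^p$, and we prove consistency and efficiency for the estimators themselves. We also show that the S-estimating equation of [19] can have a continuum of distant roots.

The idea is to separate two tasks. A robust scale of the recorded residuals, computed without imputation, keeps the fit bounded but has its minimum in the wrong place. A goodness-of-fit discrepancy based on KM vanishes in the right place. It also stays away from zero at remote fits, provided that some positive fraction of good uncensored points survives. The product of the two has the right zero and tends to infinity with $\|\beta\|$. KM may still transfer mass to the outliers, but this no longer causes breakdown.

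Section 2 defines the estimators. Section 3 gives lower and upper bounds on the breakdown point, and Section 4 gives the large-sample theory. Section 5 presents the example of inconsistency. All proofs are in the Appendix. We do not address computation or finite-sample efficiency.

**2. Robust estimators.** Let $\mathcal U$ be the set of distribution functions having a density that is even and nonincreasing on $(0,\infty)$. In the model, the $(u_i,x_i,c_i)$ are i.i.d. and $c_i\in(-\infty,\infty]$. The errors have distribution $F_0\in\mathcal U$ and density $f_0$, and the covariates have distribution $G$. We write

$$\bar F_0=1-F_0,\qquad \Lambda_0=-\log\bar F_0,\qquad h=f_0/\bar F_0,\qquad \tilde c=c-\beta_0'x,\qquad r(\beta)=y^*-\beta'x .$$

The law of $z$ is $P_0$. It becomes $P_\beta$ when $\beta_0$ is replaced by $\beta$, keeping $F_0$ and the law of $(x,c)$ fixed. The empirical distribution is $P_n$, while $P$ and $Q$ denote arbitrary distributions of $z$.

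A *slab* is a set $\{x:\theta'x\in B\}$, where $B$ is any interval. Half-spaces and $\mathbb R^p$ are slabs. Let $d_K(Q_1,Q_2)$ be the supremum of $|Q_1-Q_2|$ over the sets

$$\{\delta\in\Delta,\ r(\beta)\in B,\ x\in A\},$$

where $\Delta\subset\{0,1\}$, $\beta\in\mathbb R^p$, $B$ is an interval and $A$ is a slab. Let $d_V\ge d_K$ be the supremum over all Borel sets. The displayed sets form a Vapnik–Chervonenkis (VC) class. Hence, under sampling from $P$, the distance $d_K(P_n,P)$ tends to zero a.s. and is $O_P(n^{-1/2})$ uniformly in $P$ ([21], Chapter 19). Probabilities are outer probabilities where necessary.

2.1. *A Kaplan–Meier discrepancy.* Given $\beta$, $Q$ and a slab $A$, put

$$Y_A(t)=Q(r(\beta)\ge t,\ x\in A),\qquad N_A(dt)=Q(r(\beta)\in dt,\ \delta=1,\ x\in A),$$

and $d\Lambda_A=dN_A/Y_A$. The KM distribution of the residuals in $A$ is

$$F_A^*(t)=1-\prod_{s\le t}(1-\Lambda_A(ds)),$$

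with no mass on $\{Y_A=0\}$. We omit the subscript when $A=\mathbb R^p$. Define

$$D(\beta,Q)=\inf_{F\in\mathcal U}\ \sup_{A,t}\ Y_A(t)\,|F_A^*(t)-F(t)|. \tag{2.1}$$

Thus $D\le 1$, and $D$ is small when the KM distributions in all slabs are close to one symmetric unimodal distribution. At $(\beta_0,P_0)$ we have

$$N_A(dt)=\Pr(x\in A,\tilde c\ge t)F_0(dt),\qquad Y_A(t)=\Pr(x\in A,\tilde c\ge t)\bar F_0(t).$$

Therefore $F_A^*=F_0$ on $\{Y_A>0\}$, and $D(\beta_0,P_0)=0$.

2.2. *Product estimators.* Let $\rho$ be even, nondecreasing on $[0,\infty)$ and continuous at $0$, with $\rho(0)=0$ and $\sup\rho=1$. Fix $\alpha\in(0,1)$ and $w\in[0,1]$, and give an observation the weight $\omega=\delta+w(1-\delta)$. The weighted M-scale of the recorded residuals is

$$\sigma(\beta,Q)=\inf\{v>0:\Psi(\beta,v,Q)\le0\},\qquad \Psi(\beta,v,Q)=E_Q\big[\omega\{\rho(r(\beta)/v)-\alpha\}\big].$$

The main choice is $w=1$ and $\alpha=1/2$, for which $\sigma$ ignores the censoring indicators. We minimize

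$$J(\beta,Q)=\sigma(\beta,Q)\,D(\beta,Q). \tag{2.2}$$

The product form recalls the $\tau$-estimators of Yohai and Zamar [22]. The use of weak distances to control bias follows Donoho and Liu [10] and Davies [9].

To deal with existence and ties, let $\underline J$ be the lower semicontinuous envelope of $J$ in $\beta$. For $0\le a\le1$ put

$$\mathcal T_a(Q)=\Big\{\beta:\ \underline J(\beta,Q)\le\inf_{\theta\in\mathbb R^p}\sigma(\theta,Q)[D(\theta,Q)+a]\Big\}. \tag{2.3}$$

These sets increase with $a$, and $\mathcal T_0(Q)$ is the set of minimizers of $\underline J$. If $\mathcal T_0(Q)$ is nonempty and bounded, let $T(Q)$ be the centroid of its convex hull. Otherwise set $\|T(Q)\|=\infty$. The *product estimator* is $\tilde\beta_n=T(P_n)$. It is regression, scale and affine equivariant.

For a distribution $P$ let

$$\lambda=P(\delta=0),\qquad W=1-\lambda+w\lambda,\qquad \eta_w=\inf_{\theta\ne0}E_P[\omega1\{\theta'x\ne0\}].$$

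In particular, $\eta_0=\inf_{\theta\neq0}P(\delta=1,\theta'x\ne0)$ and $\eta_1=\inf_{\theta\ne0}P(\theta'x\ne0)$. Consistency will be proved under the following conditions on $P_0$.

C1. $\eta_0>0$.

C2. $\Pr(\tilde c>0)>0$.

C3. $w\lambda^*<(1-\alpha)W$, where $\lambda^*=\lim_{v\downarrow0}\sup_\beta P_0(\delta=0,|r(\beta)|\le v)$.

Condition C1 says that the uncensored design is nondegenerate. Condition C2 says that the center of $F_0$ is observable, although its upper tail need not be. Condition C3 prevents $\sigma$ from vanishing. Given C1, it holds if $w=0$, or if $c$ has no finite atoms given $x$, or if $w=1$ and $\lambda<1-\alpha$.

2.3. *An efficient one-step estimator.* We improve $\tilde\beta_n$ by one scoring step. As in Hsieh [12], we use a whole process of rank statistics, to which we add a process measuring asymmetry. The two are weighted by the regularized method of Carrasco and Florens [7]. The score function is estimated by smoothing, as in Bickel [4].

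For a trial value $\beta$, let $\hat Y$ and $\hat F$ be $Y$ and $F^*$ computed at $(\beta,P_n)$. Let $\hat X(s)=n^{-1}\sum_i x_i1\{r_i(\beta)\ge s\}$, and let $\hat\nu$ put mass $1/n$ at each uncensored pair $(r_i(\beta),x_i)$. With $0/0=0$, define

$$\hat k_t(s,x)=\Big(1\{s\le t\}[x\hat Y(s)-\hat X(s)],\ \ \frac{\hat Y(|t|)^2}{\hat Y(s)}\sum_{\pm}[1-\hat F(\pm t)]1\{s\le\pm t\}\Big),$$

$$\hat m_t=\Big(\int1\{s\le t\}[x\hat Y(s)-\hat X(s)]\,d\hat\nu,\ \ \hat Y(|t|)^2[\hat F(t)+\hat F(-t)-1]\Big).$$

As functions of $t$, both lie in the Hilbert space $\mathcal H$ of $\mathbb R^{p+1}$-valued functions that are square integrable under the standard normal distribution.

Let $b=1/\log n$ and let $\phi_b$ be the $N(0,b^2)$ density. Put $\tilde F(t)=\hat F(t)$ for $t\le0$ and $\tilde F(t)=1-\hat F(-t)$ for $t>0$. Set

$$\hat f=\tilde F*\phi_b',\qquad \hat g=-\frac{\hat f'}{|\hat f|+b}-\frac{\hat f}{1-\tilde F+b^{1/4}}.$$

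Define the operators $\hat\Sigma=\int\hat k\otimes\hat k\,d\hat\nu$ on $\mathcal H$ and $\hat\Gamma=\int\hat k\,x'\hat g(s)\,d\hat\nu$ from $\mathbb R^p$ to $\mathcal H$. The scoring step is

$$U_n(\beta)=\beta+\big[\hat\Gamma^*(\hat\Sigma+b)^{-1}\hat\Gamma\big]^{-1}\hat\Gamma^*(\hat\Sigma+b)^{-1}\hat m . \tag{2.4}$$

Following Le Cam, round $\tilde\beta_n$ to the grid $n^{-1/2}\mathbb Z^p$ and apply $U_n$. Call the result $\check\beta_n$.

To preserve equivariance, this step is carried out in standardized coordinates. Let $j$ be the first index such that the vectors $(y_i^*,x_i)$, $i\le j$, span $\mathbb R^{p+1}$. There is a unique map $(y^*,x)\mapsto((y^*-\theta'x)/v,Bx)$, with $v>0$, that sends the first $p$ linearly independent covariate vectors to the canonical basis, their responses to zero, and the first remaining nonzero response to $\pm1$. We round in these coordinates, compute $U_n$ from observations $j+1,\dots,n$, and transform back.

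Finally, with $a_n=n^{-1/2}\log n$, let

$$\hat\beta_n=\begin{cases}\check\beta_n,&\text{if }\check\beta_n\text{ is defined and belongs to }\mathcal T_{a_n}(P_n),\\ \tilde\beta_n,&\text{otherwise.}\end{cases} \tag{2.5}$$

Guarding an efficient estimator with a robust one is a familiar device; compare Oldford [15] and Davies [9].

**3. Breakdown point.** The breakdown point $\epsilon^*(T,P)$ of a functional $T$ is the supremum of those $\epsilon$ for which $T$ is bounded on $\{Q:d_V(Q,P)\le\epsilon\}$. It is zero if there is no such $\epsilon$.

We also consider a stricter notion, which places no trust in the censored observations. Let $\mathcal C(P)$ be the set of distributions that coincide with $P$ on $\{\delta=1\}$. Define $\epsilon^c(T,P)$ in the same way, using all $Q$ within $d_V$-distance $\epsilon$ of some member of $\mathcal C(P)$. Clearly $\epsilon^c\le\epsilon^*$. Put

$$\gamma=\min(\alpha W,\ \eta_w-\alpha W,\ \eta_0),\qquad \gamma^c=\min(\alpha W-w\lambda,\ \eta_0-\alpha W).$$

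THEOREM 1 (Lower bounds). *Let $P$ be any distribution.*

(a) *If $0\le\epsilon<\gamma$, there are $e>0$ and $R<\infty$ with the following property. Whenever $d_K(P_1,P)\le e$ and $d_V(Q,P_1)\le\epsilon$,*

$$\emptyset\ne\mathcal T_0(Q)\subset\mathcal T_1(Q)\subset\{\|\beta\|\le R\}. \tag{3.1}$$

(b) *If $0\le\epsilon<\gamma^c$, there is $R<\infty$ such that (3.1) holds whenever $P_1\in\mathcal C(P)$ and $d_V(Q,P_1)\le\epsilon$.*

*In particular, $\epsilon^*(T,P)\ge\gamma$ and $\epsilon^c(T,P)\ge\gamma^c$.*

Taking $P_1=P_n$ in (a) shows that, almost surely for large $n$, replacing at most $\epsilon n$ observations leaves both $\tilde\beta_n$ and $\hat\beta_n$ in a ball whose radius does not depend on $n$.

Taking $P=P_n$ gives a finite-sample statement. Let $\epsilon_n^*$ be the smallest fraction of observations whose replacement can make an estimator unbounded. Let $m$ be the number of censored observations, and let $q=\max_{\theta\ne0}\#\{i:\theta'x_i=0\}$. Then $\eta_1=1-q/n$ and $\eta_0\ge1-(q+m)/n$.

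COROLLARY 1. *For $w=1$ and any sample, both $\tilde\beta_n$ and $\hat\beta_n$ satisfy*

$$\epsilon_n^*\ge\min\Big(\alpha,\ 1-\alpha-\frac qn,\ 1-\frac{q+m}n\Big). \tag{3.2}$$

In our notation, the bound in Theorems 2–4 of [19] is $\min(\alpha,1-\alpha-q/n)-m/n$. It is strictly smaller than (3.2) whenever $m\ge1$. If $\alpha=(n-q)/(2n)$ and $m\le(n-q)/2$, then (3.2) gives $\epsilon_n^*\ge\lceil(n-q)/2\rceil/n$. This is the classical maximum for regression equivariant estimators without censoring (see [9, 18]).

The next theorem shows that the bounds are sharp. Part (a) is classical.

THEOREM 2 (Upper bounds). *Let $S$ be any regression equivariant functional and $P$ any distribution.*

(a) $\epsilon^*(S,P)\le\eta_1/2$.

(b) *If $\epsilon^c(S,P)>0$, then $\epsilon^*(S,P)+\epsilon^c(S,P)\le\eta_0$.*

(c) *Suppose that the model has an intercept and that $S(P_0)=\beta_0$ at every model distribution satisfying* C1–C3. *Then $\epsilon^*(S,P_0)\le1-\lambda$ at each of them.*

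The design is in *general position* if $\Pr(\theta'x=0)=0$ for all $\theta\ne0$. In that case $\eta_w=W$. Since $T$ is Fisher consistent by Theorem 3 below, the bounds meet.

COROLLARY 2. *Let $\alpha=1/2$. Suppose that $P_0$ satisfies* C1–C3 *and has an intercept and a design in general position.*

(a) *For $w=1$, $\epsilon^*(T,P_0)=\min(1/2,1-\lambda)$. No regression equivariant, Fisher consistent functional has a larger breakdown point.*

(b) *If $w\lambda<1-\lambda$, then*

$$\epsilon^*(T,P_0)=\frac{1-\lambda+w\lambda}2,\qquad \epsilon^c(T,P_0)=\frac{1-\lambda-w\lambda}2 .$$

*No regression equivariant functional improves one of these values without lowering the other.*

The simulation in [19] has $\lambda=0.32$, for which the earlier bound is $0.18$. We obtain $\epsilon^*=0.5$ with $w=1$, and $\epsilon^*=\epsilon^c=0.34$ with $w=0$.

For other designs, suitable choices of $w$ and $\alpha$ attain the maximal value $\eta_0/2$ of $\epsilon^c$. They also attain the maximal value $\eta_1/2$ of $\epsilon^*$ whenever $\eta_0\ge\eta_1/2$. We have not determined the best $\epsilon^*$ for such designs when $\eta_0<\eta_1/2$.

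**4. Asymptotic properties.** Consistency needs no moment or smoothness assumption. For the rate and the limit distribution we use the following conditions.

C4. $f_0$ is absolutely continuous and $E\|x\|<\infty$.

C5. $\int (f_0')^2/f_0<\infty$ and $E\|x\|^4<\infty$.

THEOREM 3 (Global consistency). *Assume* C1–C3.

(a) *For every $v>0$ there is $e>0$ such that $\emptyset\ne\mathcal T_a(Q)\subset\{\|\beta-\beta_0\|\le v\}$ whenever $d_K(Q,P_0)+a\le e$. Hence $T(P_0)=\beta_0$, and both $\tilde\beta_n$ and $\hat\beta_n$ converge to $\beta_0$ almost surely.*

(b) *If* C4 *also holds, there are $e>0$ and $C<\infty$ such that*

$$\sup_{\beta\in\mathcal T_a(Q)}\|\beta-\beta_0\|\le C\,[d_K(Q,P_0)+a]$$

*whenever $d_K(Q,P_0)+a\le e$. Hence $\tilde\beta_n-\beta_0=O_P(n^{-1/2})$.*

By (b), a small fraction $\epsilon$ of outliers causes a bias of order $\epsilon$. By contrast, S-functionals satisfy only a Hölder condition of order $1/2$, even without censoring [9].

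We now describe the information bound. With $r=r(\beta_0)$, let

$$M(t)=\delta1\{r\le t\}-\Lambda_0(\min(r,t)),\qquad \nu(ds,dx)=P_0(r\in ds,\ x\in dx,\ \delta=1).$$

The map $\varphi\mapsto\int\varphi(s,x)\,dM(s)$ is an isometry of $L_2(\nu)$ into $L_2(P_0)$ [2]. For $\chi\in L_2(F_0)$ with mean zero, let $\mathcal R\chi(s)=\chi(s)-E[\chi(u)\mid u>s]$. Ritov and Wellner [17] showed that $\mathcal R$ preserves the $L_2(F_0)$ norm and that $E[\chi(u)\mid z]=\int\mathcal R\chi\,dM$.

Consequently, the score for $\beta$ has integrand $xg(s)$, where

$$g=\mathcal R(-f_0'/f_0)=-f_0'/f_0-h.$$

Symmetric perturbations of $f_0$ have integrands $\mathcal R\chi$, with $\chi$ even and of mean zero. Let $\mathcal N$ be the closure in $L_2(\nu)$ of the set of these functions, and let $\Pi_{\mathcal N}$ be the coordinatewise projection onto it. Put

$$\ell=xg-\Pi_{\mathcal N}(xg),\qquad I_0=\int\ell\ell'\,d\nu .$$

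By the convolution theorem ([21], Chapter 25), $I_0^{-1}$ is a lower bound for the asymptotic covariance of regular estimators in the model with an unknown symmetric error density.

THEOREM 4 (Efficiency). *Under* C1–C5 *the matrix $I_0$ is nonsingular, and*

$$\sqrt n(\hat\beta_n-\beta_0)=I_0^{-1}\frac1{\sqrt n}\sum_{i=1}^n\int\ell(s,x_i)\,dM_i(s)+o_P(1)\ \xrightarrow{D}\ N(0,I_0^{-1}).$$

Theorem 6 of [19] assumes a known error scale and bounded covariates, and it concerns an unspecified sequence of approximate roots. Theorem 4 has none of these restrictions.

For the slopes of $\tilde\beta_n$, symmetry can be dropped.

THEOREM 5 (Asymmetric errors). *Suppose that there is an intercept. In the model and in (2.1), replace $\mathcal U$ by the set of all distributions having a unimodal density with mode zero. Then Theorem 1 still holds. Under* C1, C3 *and* C4, *the slopes of $\tilde\beta_n$ are strongly consistent and $\sqrt n$-consistent.*

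Since the intercept absorbs the mode, this covers generalized log-gamma errors. It therefore supplies a high breakdown initial estimator with the rate that had to be assumed in [1].

**5. Example.** We recall the S-estimator of [19]. For a trial value $\beta$, form a distribution $H^*_{n\beta}$ of $(r,x)$ as follows. An uncensored observation keeps mass $1/n$ at $(r_i(\beta),x_i)$. A censored one spreads its mass over the points $(r_j(\beta),x_i)$ with $r_j(\beta)>r_i(\beta)$, in proportion to their KM weights. Then $\beta$ is an S-estimate if $\theta=0$ minimizes the scale $v$ that solves

$$E_{H^*_{n\beta}}\,\rho\big((r-\theta'x)/v\big)=1/2 .$$

The MM-estimate is $\beta+\theta$, where $\theta$ is a local minimizer of $E_{H^*_{n\beta}}\rho_2((r-\theta'x)/v)$ at which the value is no larger than at zero.

Take the bisquare function $\rho(t)=1-(1-t^2)_+^3$, and let $\rho_2(t)=\rho(t/\kappa)$ with $1\le\kappa\le5$. The usual tuning has $\kappa\approx3$. Let $x=(1,x_2)'$ with $x_2$ uniform on $\{-1,0,1\}$. Let $\beta_0=0$ and $f_0(u)=\cos^2(\pi u/2)$ on $[-1,1]$. When $x_2=\pm1$, draw $c$ uniformly from $[-100,-90]$ with probability $19/20$. In all other cases let $c=2$.

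Conditions C1–C5 hold, so $\hat\beta_n$ is consistent and efficient. Moreover, the whole error distribution is observable and $\Pr(\theta'x\ne0)\ge2/3$ for $\theta\neq0$, as the consistency argument in [19] requires.

PROPOSITION 1. *In this model, almost surely for all large $n$, there is $\mu_n$ such that $(\mu_n,-d)'$ is an S-estimate for every $d\in[20,40]$. Any MM-estimate started at $(\mu_n,-40)'$ has slope at most $-6$.*

There may be another root near $\beta_0$, but the definition cannot distinguish it from these. Thus the separation property left unproved after Theorem 5 of [19] is false in general.

## APPENDIX: PROOFS

**A.1. Two properties of the discrepancy.** The first lemma is a deterministic relative of the weighted KM inequality of Bitouzé, Laurent and Massart [5].

LEMMA A.1. *Fix $\beta$ and a slab, and let the subscripts $1$ and $2$ refer to distributions $Q_1$ and $Q_2$. With $e=d_K(Q_1,Q_2)$,*

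$$Y_1(t)|F_1^*(t)-F_2^*(t)|\le2e\quad\text{for all }t,\qquad |D(\beta,Q_1)-D(\beta,Q_2)|\le3e .$$

PROOF. We have $Y_i\,dF_i^*=(1-F_i^*(s-))\,dN_i$. Therefore

$$dV:=(1-F_2^*(s-))\,dN_1-Y_1\,dF_2^*=(1-F_2^*(s-))\,d(N_1-N_2)-(Y_1-Y_2)\,dF_2^* .$$

A monotone function with values in $[0,1]$ is a mixture of indicators of intervals. Hence $|V(B)|\le2e$ for every interval $B$.

Suppose that $Y_1(t)>0$. On $(-\infty,t]$ the difference $H=F_1^*-F_2^*$ satisfies $dH=-H(s-)\,d\Lambda_1+dV/Y_1$. Solving this linear equation gives

$$Y_1(t)H(t)=\int_{(-\infty,t]}\frac{Y_1(t)}{Y_1(s)}\prod_{s<v\le t}(1-\Lambda_1(dv))\ V(ds).$$

The integrand is nondecreasing in $s$ and lies in $[0,1]$, which proves the first inequality. The second follows from

$$Y_1|F_1^*-F|\le Y_1|F_1^*-F_2^*|+Y_2|F_2^*-F|+|Y_1-Y_2|$$

and the same inequality with the subscripts exchanged. □

The next lemma is the key to the breakdown bound. It shows that an arbitrarily small group of good uncensored points is enough to reject a remote fit.

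LEMMA A.2. *Let $0<\kappa\le1$, $\zeta=\kappa^2/1024$, $K=2+12/\zeta$ and $M>0$. Put*

$$E_\beta=\{\delta=1,\ |y^*|\le M,\ |\beta'x|>KM\}.$$

*If $Q(E_\beta)\ge\kappa$, then $D(\beta,Q)\ge\zeta^2/16$.*

PROOF. For any slab $A$ of positive probability, $Y_A(s)/Q(x\in A)$ is the product integral over $(-\infty,s)$ of the hazard of all residuals in $A$, censored or not. It is therefore at most $1-F_A^*(s-)$, and so

$$F_A^*(ds)\ge N_A(ds)/Q(x\in A). \tag{A.1}$$

Fix $F\in\mathcal U$ and let $\Delta$ be the supremum in (2.1). Let $\mu$ be the restriction of $Q$ to $E_\beta$. Put $v=-\beta'x$, so that $|r(\beta)-v|\le M$ on $E_\beta$. Call the intervals $(iM,(i+1)M]$, $i\in\mathbb Z$, *cells*, and call a finite union of consecutive cells a *block*. For a block $B$, let $A=\{x:v\in B\}$, and let $B^+$ be $B$ together with its two adjacent cells. The *mass* of $B$ is $\mu(v\in B)$.

Suppose that $B$ has mass at least $\zeta$. Let $t$ be a median of $r(\beta)$ under $\mu$ restricted to $\{v\in B\}$, and let $t_0$ be the left endpoint of $B^+$. Then $t\in B^+$, $Y_A(t_0)\ge Y_A(t)\ge\zeta/2$ and $N_A((t_0,t])\ge\zeta/2$. Comparing the increments of $F_A^*$ and $F$ on $(t_0,t]$ and using (A.1), we get

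$$\frac{4\Delta}{\zeta}\ge\frac{\zeta}{2Q(x\in A)}-F(B^+). \tag{A.2}$$

It suffices to find such a block for which the right-hand side is at least $\zeta/4$.

If some cell has mass at least $\zeta$, take it as $B$. Then $B^+$ has length $3M$ and lies at distance at least $(K-2)M$ from zero. By unimodality, the density of $F$ at $s$ is at most $1/|s|$. Thus $F(B^+)\le3/(K-2)=\zeta/4$, as required.

Otherwise, take finitely many consecutive cells of total mass at least $3\kappa/4$. Group them from left to right into blocks with masses in $[\zeta,2\zeta)$, discarding a remainder of mass less than $\zeta$. This produces at least $\kappa/(4\zeta)$ blocks. Their slabs are disjoint, and no point lies in more than three of the sets $B^+$. Hence the sum of $Q(x\in A)+F(B^+)$ over the blocks is at most $4$, and some block has

$$Q(x\in A)+F(B^+)\le16\zeta/\kappa=\kappa/64 .$$

For this block the right-hand side of (A.2) is at least $\kappa/32-\kappa/64\ge\zeta/4$. □

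**A.2. Breakdown point.** If $\|\beta\|\to\infty$ and $\beta/\|\beta\|\to\theta$, then $|\beta'x|$ and $|r(\beta)|$ tend to infinity on $\{\theta'x\ne0\}$. Fatou's lemma along subsequences therefore gives, for fixed $K$, $M$ and $v$,

$$\liminf_{\|\beta\|\to\infty}P(E_\beta)\ge\eta_0-P(|y^*|>M),\qquad \liminf_{\|\beta\|\to\infty}E_P[\omega\rho(r(\beta)/v)]\ge\eta_w. \tag{A.3}$$

We also have

$$|\Psi(\beta,v,Q_1)-\Psi(\beta,v,Q_2)|\le\min\{d_V(Q_1,Q_2),\,2d_K(Q_1,Q_2)\}. \tag{A.4}$$

The first bound holds because the integrand takes values in $[-\alpha,1-\alpha]$. The second holds because the integrand equals $(1-\alpha)\omega-\omega(1-\rho)$, and both $\omega$ and $\omega(1-\rho)$ are mixtures of indicators of the sets defining $d_K$.

PROOF OF THEOREM 1. (a) Let $\kappa=(\gamma-\epsilon)/4$ and $e=\kappa/2$. Take $\zeta$ and $K$ from Lemma A.2 and put $D_0=\zeta^2/16$. Choose $M$ with $P(|y^*|>M)\le\kappa$. Note that $\Psi(0,v,P)\to-\alpha W$ as $v\to\infty$. Using (A.3), we can therefore choose first $\bar v$ and then $R$ such that, for $\|\beta\|>R$,

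$$\Psi(0,\bar v,P)\le-\gamma+\kappa,\qquad P(E_\beta)\ge\gamma-2\kappa,\qquad \Psi(\beta,3\bar v/D_0,P)\ge\gamma-\kappa. \tag{A.5}$$

The event $E_\beta$ is a disjoint union of two of the sets defining $d_K$. By this and (A.4), passing from $P$ to $Q$ changes each left-hand side in (A.5) by at most $\epsilon+2e=\gamma-3\kappa$.

The first inequality now gives $\sigma(0,Q)\le\bar v$, so the threshold in (2.3) is at most $2\bar v$. For $\|\beta\|>R$, the second gives $D(\beta,Q)\ge D_0$ by Lemma A.2, and the third gives $\sigma(\beta,Q)\ge3\bar v/D_0$. Hence $\underline J\ge3\bar v$ outside the closed ball of radius $R$. Being lower semicontinuous, $\underline J$ attains its minimum in that ball. This proves (3.1).

(b) Every $P_1\in\mathcal C(P)$ has the same $\lambda$ and $W$ as $P$, and $P_1(E_\beta)=P(E_\beta)$. Moreover,

$$0\le\Psi(\beta,v,P_1)-\big\{E_P[\delta\rho(r(\beta)/v)]-\alpha W\big\}\le w\lambda .$$

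Apply (A.3) with $w=0$. It follows that (A.5) holds with $P_1$ in place of $P$ and $\gamma^c$ in place of $\gamma$, with $\kappa=(\gamma^c-\epsilon)/4$ and with constants that do not depend on $P_1$. The rest of the proof is unchanged. □

PROOF OF THEOREM 2. By a *shift by $t\theta$* we mean the map $y^*\mapsto y^*+t\theta'x$.

(a) Let $P^t$ be $P$ shifted by $t\theta$. Both $(P+P^t)/2$ and $(P^{-t}+P)/2$ are within $d_V$-distance $P(\theta'x\ne0)/2$ of $P$. By equivariance, the values of $S$ at these two distributions differ by $t\theta$. Let $t\to\infty$ and take the infimum over $\theta$.

(b) If the claim fails, there are $\theta\ne0$, $0<\epsilon_1<\epsilon^*$ and $0<\epsilon_2<\epsilon^c$ with $\epsilon_1+\epsilon_2\ge P(\delta=1,\theta'x\ne0)$. Now let $P^t$ be obtained by shifting only the uncensored part of $P$, and put

$$Q_t=(\epsilon_2P+\epsilon_1P^t)/(\epsilon_1+\epsilon_2).$$

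Since $d_V(Q_t,P)\le\epsilon_1$, the values $S(Q_t)$ are bounded. Also $d_V(Q_t,P^t)\le\epsilon_2$, and shifting all of $P^t$ by $-t\theta$ gives a member of $\mathcal C(P)$. Hence $S(Q_t)-t\theta$ is bounded too, which is a contradiction.

(c) Draw $(y^*,x,\delta)$ from $P_0$. Put $c=y^*$ if $\delta=0$ and $c=\infty$ otherwise. Let $Q_t$ be the model distribution with this law of $(x,c)$, a new independent error from $F_0$, and the intercept increased by $t$.

The censored part of $Q_t$ is dominated by that of $P_0$, and its mass tends to $\lambda$ as $t\to\infty$. Hence $\limsup_t d_V(Q_t,P_0)\le1-\lambda$. The distribution $Q_t$ satisfies C1–C3, since $c=\infty$ with positive probability, $\eta_0$ and $W$ have not decreased, and $\lambda^*$ has not increased. Fisher consistency then gives $\|S(Q_t)\|\to\infty$. □

**A.3. Consistency.** In the next two lemmas all quantities are computed under $P_0$, and a subscript $k$ means evaluation at $\beta_k$. Call $(A,t)$ *observable at $\beta$* if $P_0(r(\beta)>t,x\in A)>0$. Uncensored residuals have no atoms, so $F_A^*(t)=1-\exp(-\Lambda_A(t))$ at observable pairs.

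LEMMA A.3. *If $\beta_k\to\beta$ and $D(\beta_k,P_0)\to0$, then $(\beta_0-\beta)'x$ is a.s. equal to a constant $\xi$ on $\{\delta=1\}$. Under* C2, $\xi=0$.

PROOF. Let $(A,t)$ be observable at $\beta$. Then $\liminf_k Y_{k,A}(t)>0$, and

$$\Lambda_{k,A}(t)=E\big[\delta1\{x\in A,\ r(\beta_k)\le t\}/Y_{k,A}(r(\beta_k))\big].$$

On $\{\delta=1\}$, the residual $r(\beta)$ is a.s. a continuity point of $Y_A$ different from $t$. Bounded convergence gives $\Lambda_{k,A}(t)\to\Lambda_A(t)$. Choose $F_k\in\mathcal U$ attaining $D(\beta_k,P_0)$ to within $1/k$. Then $F_k(t)\to F_A^*(t)$. Since $F_k$ does not depend on $A$, we obtain $\Lambda_A(t)=\Lambda(t)$.

It follows that

$$N_A((-\infty,t])=\int_{-\infty}^tY_A\,d\Lambda$$

for every slab $A$ and every $t$ below the upper endpoint of $r(\beta)$. Both sides extend to finite measures in $A$, and they agree on half-spaces. By the Cramér–Wold theorem they agree on all Borel sets. Using rational $t$ and conditioning on $x$, we get $N(ds\mid x)=Y(s\mid x)\Lambda(ds)$ for almost every $x$.

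Put $d=\beta_0-\beta$. The model gives the same identity with $\Lambda_0(\cdot-d'x)$ in place of $\Lambda$. Hence, for almost every $x$,

$$F^*(s)=F_0(s-d'x)\qquad\text{for }s<\tau(x), \tag{A.6}$$

where $\tau(x)$ is the upper endpoint of $r(\beta)$ given $x$. If $\Pr(\delta=1\mid x)>0$, the right-hand side of (A.6) is positive for some $s<\tau(x)$. For all small $v>0$, the $v$-quantile of $F^*$ is then $F_0^{-1}(v)+d'x$. Comparing two such values of $x$ shows that $d'x$ is a constant $\xi$ on $\{\delta=1\}$.

Under C2, we have $\Pr(\tilde c>0\mid x)>0$ on a set of positive probability. For such $x$, $\Pr(\delta=1\mid x)>0$ and $\tau(x)>\xi$. Thus $F_k(s)\to F_0(s-\xi)$ in a neighborhood of $\xi$. Since $F_k(0)=1/2$ and $F_0(-v)<1/2<F_0(v)$ for all $v>0$, we must have $\xi=0$. □

LEMMA A.4. *Assume* C4. *For pairs $(A,t)$ observable at $\beta_0$, let*

$$\dot\Lambda_\theta(A,t)=-\int_{-\infty}^tE[\theta'x\mid x\in A,\ \tilde c\ge s]\,h'(s)\,ds .$$

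(a) *If $\beta_k=\beta_0-v_k\theta_k$, $v_k\downarrow0$ and $\theta_k\to\theta$, then $[\Lambda_{k,A}(t)-\Lambda_0(t)]/v_k\to\dot\Lambda_\theta(A,t)$.*

(b) *If $\dot\Lambda_\theta(A,t)=\dot\Lambda_\theta(\mathbb R^p,t)$ for all observable pairs, then $\theta'x$ is a.s. a constant $\xi$ on $\{\delta=1\}$. If also* C2 *holds and $\dot\Lambda_\theta(\mathbb R^p,0)=0$, then $\xi=0$.*

PROOF. (a) Put $H(s,v)=f_0(s-v)-h(s)\bar F_0(s-v)$. Then

$$\Lambda_{k,A}(t)-\Lambda_0(t)=\int_{-\infty}^t\frac{E\big[1\{x\in A,\ \tilde c+v_k\theta_k'x\ge s\}\,H(s,v_k\theta_k'x)\big]}{Y_{k,A}(s)}\,ds .$$

By unimodality $f_0'$ is integrable, and $h$ is bounded on $(-\infty,t]$. Therefore $H(\cdot,v)/v$ is bounded in $L_1(-\infty,t]$ uniformly in $v\neq0$. As $v\to0$ it converges in that space to $-f_0'-hf_0=-h'\bar F_0$.

The denominators are bounded away from zero and converge a.e. to $\Pr(x\in A,\tilde c\ge s)\bar F_0(s)$. The indicators converge for $s\ne\tilde c$. Since $E\|x\|<\infty$, dominated convergence proves (a).

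(b) Suppose that $\theta'x$ is not constant on $\{\delta=1\}$. Then, for some $v$, both $A_1=\{\theta'x\le v\}$ and $A_2=\{\theta'x>v\}$ carry uncensored mass. Taking $t$ close enough to the lower endpoint of $F_0$, which may be $-\infty$, we can arrange that $F_0(t)>0$ and that both $(A_i,t)$ are observable.

For $s\le t$ the conditional mean of $\theta'x$ is strictly larger for $A_2$ than for $A_1$. The hypothesis therefore forces $h'=0$ a.e. on $(-\infty,t]$. Then $h=0$ there, contradicting $F_0(t)>0$.

Thus $\theta'x=\xi$ a.s. on $\{\delta=1\}$. Since $\Pr(\delta=1\mid x,c)=F_0(\tilde c)$, the same holds on $\{F_0(\tilde c)>0\}$. Under C2 it follows that $\dot\Lambda_\theta(\mathbb R^p,0)=-\xi h(0)$, and $h(0)>0$. □

PROOF OF THEOREM 3. Let $\varphi(v)=\inf\{D(\beta,P_0):\|\beta-\beta_0\|\ge v\}$. By C1, (A.3) and Lemma A.2,

$$\liminf_{\|\beta\|\to\infty}D(\beta,P_0)>0. \tag{A.7}$$

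Together with Lemma A.3 and C1, this gives $\varphi(v)>0$ for every $v>0$.

Under C4, $\varphi(v)/v$ is bounded away from zero on $(0,1]$. Otherwise there is a sequence as in Lemma A.4(a), with $\|\theta\|=1$ and $D(\beta_k,P_0)=o(v_k)$. By (2.1), $F_{k,A}^*(t)-F_k^*(t)=o(v_k)$ at each pair observable at $\beta_0$, and $F_k^*(0)-1/2=o(v_k)$. Lemma A.4 then gives $\theta'x=0$ on $\{\delta=1\}$, contrary to C1.

Next we bound the scale. We have

$$\Psi(\beta,v,P_0)\ge(1-\alpha)W-[1-\rho(v^{-1/2})]-E\big[\omega1\{|r(\beta)|\le\sqrt v\}\big].$$

Since $F_0$ is uniformly continuous, the uncensored part of the last expectation tends to zero with $v$, uniformly in $\beta$. By C3, $\inf_\beta\Psi(\beta,\underline v,P_0)>0$ for some $\underline v>0$. By dominated convergence, $\sup_{\|\beta-\beta_0\|\le1}\Psi(\beta,\bar v,P_0)<0$ for some $\bar v$. Hence, by (A.4), if $e_Q=d_K(Q,P_0)$ is small enough,

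$$\inf_\beta\sigma(\beta,Q)\ge\underline v,\qquad \sup_{\|\beta-\beta_0\|\le1}\sigma(\beta,Q)\le\bar v. \tag{A.8}$$

By Lemma A.1, the threshold in (2.3) is at most $\bar v(3e_Q+a)$. On the other hand, $\underline J(\beta,Q)\ge\underline v(\varphi(v)-3e_Q)$ for $\|\beta-\beta_0\|>v$. So $\mathcal T_a(Q)$ is nonempty and lies within distance $v$ of $\beta_0$ as soon as

$$\varphi(v)>3e_Q+(\bar v/\underline v)(3e_Q+a).$$

Both parts of the theorem follow. □

PROOF OF THEOREM 5. Lemmas A.1 and A.2, Theorem 1, (A.7) and (A.8) do not use symmetry. Neither do Lemmas A.3 and A.4, apart from their conclusions that $\xi=0$, which we do not need.

Let $v(\beta)$ be the distance between the slopes of $\beta$ and those of $\beta_0$. We claim that $D(\beta,P_0)\ge C^{-1}\min(1,v(\beta))$ for some $C$. Suppose instead that $D(\beta_k,P_0)/\min(1,v(\beta_k))\to0$. By (A.7) the sequence $\beta_k$ is bounded, and by Lemma A.3 and C1 we have $v(\beta_k)\to0$.

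The quantity $\sup_{A,t}Y_A(t)|F_A^*(t)-F^*(t)|$ is at most $2D(\beta,P_0)$ and does not depend on the intercept of $\beta$. We may therefore replace the intercept of $\beta_k$ by that of $\beta_0$ and apply Lemma A.4 along a subsequence. This gives a unit vector $\theta$, with zero intercept coordinate, such that $\theta'x$ is constant on $\{\delta=1\}$. That contradicts C1 and proves the claim.

The last paragraph of the preceding proof now applies. For small $e_Q$, the set $\mathcal T_0(Q)$ is nonempty and bounded by (A.7), and by the claim its elements satisfy $v(\beta)=O(e_Q)$. □

**A.4. Asymptotic distribution.** Assume C1–C5. Let $Y$, $X$ and $k$ be the population versions of $\hat Y$, $\hat X$ and $\hat k$ at $(\beta_0,P_0)$, with $F_0$ in place of $\hat F$. Then $\|k(s,x)\|_{\mathcal H}\le C(1+\|x\|)$. Here and below, $C$ is a constant that may change from line to line. Define the bounded operator $L:L_2(\nu)\to\mathcal H$ by $L\varphi=\int k\varphi\,d\nu$. Note that $\nu\le F_0\otimes G$ and that the first marginal of $\nu$ is $Y\,d\Lambda_0$.

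LEMMA A.5. *The function $\ell$ is the projection of $xg$ onto $(\ker L)^\perp$, and it has a version in $L_2(F_0\otimes G)$. The matrix $I_0$ is nonsingular.*

PROOF. Let $\tau$ be the upper endpoint of $r(\beta_0)$, which is positive by C2. Under $\nu$, the conditional mean of $x$ given $s$ is $\bar x(s)=X(s)/Y(s)$. The first block of $k_t$ is $1\{s\le t\}Y(s)(x-\bar x(s))$.

Let $\varphi\in L_2(\nu)$ depend on $s$ only, and put $B(t)=\bar F_0(t)\int_{-\infty}^t\varphi\,d\Lambda_0$ for $t<\tau$. The first block of $L\varphi$ vanishes, and the second is $Y(|t|)^2[B(t)+B(-t)]$. So $L\varphi=0$ if and only if $B$ is odd on $(-\tau,\tau)$.

If $\varphi=\mathcal R\chi$ with $\chi$ of mean zero, differentiation shows that $B(t)=\int_{-\infty}^t\chi\,dF_0$. This function is odd when $\chi$ is even.

Conversely, let $B$ be odd on $(-\tau,\tau)$. Its density with respect to $F_0$ is $\chi(s)=\varphi(s)-\int_{-\infty}^s\varphi\,d\Lambda_0$. This density is even on $(-\tau,\tau)$. It is square integrable under $F_0$ on $(-\infty,0]$, because $Y(0)>0$. Extend it by reflection to the whole line. The extension is even, belongs to $L_2(F_0)$, has mean $2B(0)=0$, and satisfies $\mathcal R\chi=\chi+B/\bar F_0=\varphi$ on $(-\infty,\tau)$.

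Hence $\mathcal N$ consists exactly of the functions of $s$ in $\ker L$, and each of them has the form $\mathcal R\chi$. In particular, $\ell$ has a version in $L_2(F_0\otimes G)$, and the coordinates of $xg-\ell$ lie in $\ker L$.

Now take any $\varphi\in\ker L$, and let $\bar\varphi$ be its conditional mean given $s$. The first block of $L\varphi=0$ gives $E_\nu[(x-\bar x)\varphi\mid s]=0$. The second gives $\bar\varphi\in\mathcal N$. Thus $\varphi$ is orthogonal to both terms of

$$\ell=(x-\bar x)g+\{\bar xg-\Pi_{\mathcal N}(\bar xg)\}.$$

This proves the first assertion.

Finally, suppose that $\theta'\ell=0$. Then $\theta'xg=\varphi$ for some $\varphi\in\mathcal N$. Since $g\,d\Lambda_0=-h'\,ds$, we get $\dot\Lambda_\theta(A,t)=B(t)/\bar F_0(t)$. This does not depend on $A$ and vanishes at $t=0$. Lemma A.4(b) and C1 give $\theta=0$. □

LEMMA A.6. *Let $f_b=f_0*\phi_b$ and $g_b=-f_b'/(f_b+b)-f_b/(\bar F_0+b^{1/4})$. Then $g_b\to g$ in $L_2(F_0)$ as $b\to0$.*

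PROOF. For small $b$, each $s$ has an adjacent interval of length $b$ on which $f_0\ge f_0(s)/2$. This follows from unimodality and from continuity at zero. Hence $f_0\le Cf_b$. By the Cauchy–Schwarz inequality,

$$\Big(\frac{f_b'}{f_b+b}\Big)^2f_0\le C\,\frac{(f_b')^2}{f_b}\le C\,\frac{(f_0')^2}{f_0}*\phi_b .$$

The right-hand side converges a.e. and in $L_1$. Also $f_b\to f_0$ and $f_b'\to f_0'$ a.e. By the generalized dominated convergence theorem, the first term of $g_b$ converges to $-f_0'/f_0$ in $L_2(F_0)$.

Since $f_0$ is bounded, C5 implies $\int(f_0')^2<\infty$, and so $\sup|f_b-f_0|\le Cb^{1/2}$. Thus $f_b/(\bar F_0+b^{1/4})$ is uniformly within $Cb^{1/4}$ of $f_0/(\bar F_0+b^{1/4})$. The latter increases to $h=-f_0'/f_0-g$, which belongs to $L_2(F_0)$. □

For a function $\varphi(s,x)$ put

$$Z_n(\varphi,\beta)=\frac1{\sqrt n}\sum_{i=1}^n\Big[\delta_i\varphi(r_i(\beta),x_i)-\int_{-\infty}^{r_i(\beta)}\varphi(s,x_i)\,d\Lambda_0(s)\Big].$$

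Under $P_\beta$ this is a normalized sum of martingale integrals.

LEMMA A.7. *Let $\beta_n=\beta_0+O(n^{-1/2})$ be nonrandom. Sample from $P_{\beta_n}$ and evaluate the statistics in (2.4) at $\beta_n$. Then*

$$\hat\Sigma-LL^*,\qquad \hat\Gamma-L(x'g_b),\qquad \sqrt n\,\hat m-Z_n(k,\beta_n)$$

*are all $O_P(n^{-1/5})$ in norm.*

PROOF. Let $Y^n$, $X^n$, $k^n$ and $\nu^n$ be the population quantities at $(\beta_n,P_{\beta_n})$. The density of $\nu^n$ with respect to $F_0\otimes G$ is $\Pr(c-\beta_n'x\ge s\mid x)$. Its $L_1(ds)$ distance from the density of $\nu$ is at most $|(\beta_n-\beta_0)'x|$. Consequently, the uniformly bounded functions $\Delta_n=|Y^n-Y|+\|X^n-X\|$ have Lebesgue integral $O(n^{-1/2})$.

The map $(v_1,v_2)\mapsto v_1^2/v_2$ is Lipschitz on $0\le v_1\le v_2$. Therefore

$$\|k_t^n(s,x)-k_t(s,x)\|\le C(1+\|x\|)[\Delta_n(s)+\Delta_n(|t|)].$$

Since $f_0$ and the normal density are bounded, it follows that

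$$\int\|k^n-k\|_{\mathcal H}^2\,d(F_0\otimes G)+\int(1+\|x\|)^2\,d|\nu^n-\nu|=O(n^{-1/2}). \tag{A.9}$$

Put $e_n=n^{-2/5}$. Let $\Omega_n$ be the event that $d_K(P_n,P_{\beta_n})\le e_n$ and $\sup_s\|\hat X(s)-X^n(s)\|\le e_n$. Its probability tends to one, by the maximal inequality for VC classes with a square integrable envelope.

On $\Omega_n$, Lemma A.1 gives $\hat Y|\hat F-F_0|\le2e_n$. Hence $\|\hat k-k^n\|_{\mathcal H}\le Ce_n(1+\|x\|)$. By C2 and symmetry, we also have $\sup|\tilde F-F_0|\le Ce_n$. It follows that $\sup|g_b|$ and $\sup|\hat g-g_b|/e_n$ are bounded by a power of $\log n$.

In $\hat\Sigma$ and $\hat\Gamma$ we may thus replace $(\hat k,\hat g)$ by $(k^n,g_b)$. Next we replace $\hat\nu$ by $\nu^n$, using Chebyshev's inequality in Hilbert–Schmidt norm and $E\|x\|^4<\infty$. Finally we replace $(k^n,\nu^n)$ by $(k,\nu)$, using (A.9). Each error is $O_P(n^{-1/4})$ up to a power of $\log n$. This proves the first two claims.

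For the third claim, let $M_i$ denote the martingales at $\beta_n$. We use the following observation. Suppose that predictable integrands $H_i$ are bounded by $Ce_n(1+\|x_i\|)$ on $\Omega_n$. Truncating them at this level changes nothing on $\Omega_n$, so the martingale isometry gives

$$E\Big[1_{\Omega_n}\Big\|n^{-1/2}\sum_i\int H_i\,dM_i\Big\|^2\Big]\le Ce_n^2. \tag{A.10}$$

Since $\sum_i1\{r_i\ge s\}[x_i\hat Y(s)-\hat X(s)]=0$, the first block of $\hat m_t$ equals $n^{-1}\sum_i\int_{-\infty}^t(x_i\hat Y-\hat X)\,dM_i$. By (A.10) we may replace $(\hat Y,\hat X)$ by $(Y^n,X^n)$.

The second block is $\hat Y(|t|)^2\sum_\pm(\hat F-F_0)(\pm t)$. If $Y^n(|t|)<2e_n$, it is at most $9e_n^2$ in absolute value on $\Omega_n$, and (A.10) applies to the second block of $k_t^n$.

If $Y^n(|t|)\ge2e_n$, then on $\Omega_n$ we have $\hat Y(s)\ge Y^n(s)/2>0$ for $s\le|t|$. Replacing the factor $\hat Y(|t|)^2$ by $Y^n(|t|)^2$ costs $O(e_n^2)$. We then apply, at $t$ and $-t$, the KM representation ([2], Section IV.3)

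$$\hat F(t)-F_0(t)=\frac1n\sum_i\int_{-\infty}^t\frac{\bar F_0(t)[1-\hat F(s-)]}{\bar F_0(s)\hat Y(s)}\,dM_i(s),$$

which is valid when $\hat Y(t)>0$. After multiplication by $Y^n(|t|)^2$, the integrand is within $Ce_n$ of $Y^n(|t|)^2\bar F_0(t)/Y^n(s)$ on $\Omega_n$. So (A.10) applies again.

We have shown that, uniformly in $t$,

$$E\big[1_{\Omega_n}\|\sqrt n\,\hat m_t-Z_n(k_t^n,\beta_n)\|^2\big]\le C(e_n^2+ne_n^4)=O(n^{-3/5}).$$

Integrate over $t$. Then use (A.9) and the isometry to replace $k^n$ by $k$. □

PROOF OF THEOREM 4. We first work in fixed coordinates, with $\beta_n$ as in Lemma A.7. Put

$$\ell_n=L^*(LL^*+b)^{-1}L(xg_b).$$

By the spectral theorem, the operators $L^*(LL^*+b)^{-1}L$ are contractions that converge strongly to the projection onto $(\ker L)^\perp$. Lemmas A.5 and A.6 therefore give $\ell_n\to\ell$ in $L_2(\nu)$.

We also have $\|\ell_n(s,x)\|\le C(1+\|x\|)\log n$, so $\int\|\ell_n\|^2\,d|\nu^n-\nu|\to0$ by (A.9). The same holds for $\ell$, because $\ell\in L_2(F_0\otimes G)$ and the densities of $\nu^n$ are bounded and converge in measure. Hence $\int\|\ell_n-\ell\|^2\,d\nu^n\to0$.

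Both $(\hat\Sigma+b)^{-1}$ and $(LL^*+b)^{-1}$ have norm at most $\log n$, and $Z_n(k,\beta_n)=O_P(1)$. Thus Lemma A.7 gives, under $P_{\beta_n}$,

$$\hat\Gamma^*(\hat\Sigma+b)^{-1}\hat\Gamma=\int\ell_n\,x'g_b\,d\nu+o_P(1)=I_0+o_P(1),$$

$$\sqrt n\,\hat\Gamma^*(\hat\Sigma+b)^{-1}\hat m=Z_n(\ell_n,\beta_n)+o_P(1)=Z_n(\ell,\beta_n)+o_P(1).$$

By C4 and C5, the model for $(y,x,c)$ is differentiable in quadratic mean. The laws of the sample under $P_{\beta_n}$ and $P_0$ are therefore mutually contiguous ([21], Chapters 6 and 7), and both relations hold under $P_0$ as well.

We next show that, under $P_0$,

$$Z_n(\varphi,\beta_n)=Z_n(\varphi,\beta_0)-\Big(\int\varphi\,x'g\,d\nu\Big)\sqrt n(\beta_n-\beta_0)+o_P(1) \tag{A.11}$$

for $\varphi=\ell$. Suppose first that $\varphi$ is continuously differentiable with compact support in $\{\bar F_0>0\}\times\mathbb R^p$. Integration by parts, conditionally on $(x,c)$, gives

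$$E\big[\{\delta\,\partial_s\varphi(r,x)-\varphi(r,x)h(r)\}x'\big]=\int\varphi\,x'g\,d\nu,\qquad r=r(\beta_0).$$

For such $\varphi$, (A.11) follows from a Taylor expansion and the law of large numbers. Now choose such functions $\varphi_n\to\ell$ in $L_2(F_0\otimes G)$, changing so slowly that (A.11) holds along the sequence. By the isometry, $Z_n(\ell-\varphi_n,\beta_0)=o_P(1)$ under $P_0$, and $Z_n(\ell-\varphi_n,\beta_n)=o_P(1)$ under $P_{\beta_n}$. Contiguity then gives (A.11) for $\ell$.

Since $\int\ell\,x'g\,d\nu=I_0$, we conclude that

$$\sqrt n\,(U_n(\beta_n)-\beta_0)=I_0^{-1}Z_n(\ell,\beta_0)+o_P(1). \tag{A.12}$$

A ball of radius $Cn^{-1/2}$ contains a bounded number of grid points. By Theorem 3(b), (A.12) therefore remains true when $\beta_n$ is replaced by the rounded value of $\tilde\beta_n$.

To account for the standardization, note that the index $j$ of Section 2.3 is a stopping time. It is a.s. finite, by C1 and the continuity of $F_0$. Given $z_1,\dots,z_j$, the change of coordinates is fixed, the remaining observations are i.i.d. from a model satisfying C1–C5, and $\tilde\beta_n$ is still $\sqrt n$-consistent. The leading term in (A.12) is equivariant, and omitting $j$ summands changes it by $o_P(1)$. So the expansion holds for $\check\beta_n$ conditionally, and hence unconditionally.

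It remains to check that (2.5) selects $\check\beta_n$. We have $D(\beta,P_\beta)=0$ and $d_V(P_\beta,P_0)\le f_0(0)E\|x\|\,\|\beta-\beta_0\|$. Lemma A.1 and (A.8) then give $J(\check\beta_n,P_n)=O_P(n^{-1/2})$. With probability tending to one, the threshold defining $\mathcal T_{a_n}(P_n)$ is at least $\underline v\,n^{-1/2}\log n$. Hence $\Pr(\hat\beta_n=\check\beta_n)\to1$, and the central limit theorem completes the proof. □

**A.5. The example.**

PROOF OF PROPOSITION 1. Let $\pi_n$ be the proportion of the uncensored observations that have $x_2=0$. Then $\pi_n\to10/11$ a.s. Let $\varphi_n(\mu,v)$ be the average of $\rho((u_i-\mu)/v)$ over the observations with $x_2=0$.

The minimum of $\varphi_n(\mu,v)$ over $\mu$ is attained in $[-1,1]$ and is continuous in $v$. It is close to one for small $v$ when $n$ is large, and it is at most $\rho(1/3)<0.3$ at $v=3$. Since $1-1/(2\pi_n)\to0.45$, for large $n$ there are $v_n\in(0,3)$ and $\mu_n\in[-1,1]$ with

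$$\varphi_n(\mu_n,v_n)=\min_\mu\varphi_n(\mu,v_n)=1-1/(2\pi_n).$$

Take $\beta=(\mu_n,-d)'$ with $20\le d\le40$. Every censored residual lies below every uncensored one. So each censored observation spreads its mass uniformly over all the uncensored residuals.

It follows that $H^*_{n\beta}$ has two parts. The central part has mass $\pi_n$. At each of the three design points its conditional residual distribution is the same, namely the empirical distribution of the values $u_i-\mu_n\in[-2,2]$ with $x_{i2}=0$. The other part has mass $1-\pi_n$ and is supported on $|r|\ge18$. The central masses at any two design points sum to at least $10/11-1/3-o(1)$, which exceeds $1/2$ for large $n$.

Let $\Phi(\theta)=E_{H^*_{n\beta}}\rho((r-\theta'x)/v_n)$. Suppose that $|\theta'x|\le15$ at all three design points. Then the noncentral part contributes $1-\pi_n$ to $\Phi$, and the central part contributes at least $\pi_n\varphi_n(\mu_n,v_n)$. Thus $\Phi(\theta)\ge1/2$, with equality at $\theta=0$.

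Otherwise $|\theta'x|>15$ at some design point. For an affine function on $\{-1,0,1\}$, each absolute value is at most three times the larger of the other two. So $|\theta'x|>5$ at two design points, and their central masses give $\Phi(\theta)>1/2$.

For large $n$ the scale equation has a unique solution for each $\theta$, because less than half of the mass can have zero residual. Hence $\theta=0$ minimizes the scale, and $\beta$ is an S-estimate.

Finally, the MM criterion is at most $1/2$ at zero, since $\rho_2\le\rho$. It exceeds $1/2$ if $|\theta'x|>2+3\kappa$ at two design points. So the MM correction satisfies $|\theta'x|\le17$ at two design points, and its slope is at most $34$ in absolute value. For $d=40$, the final slope is at most $-6$. □
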